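\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\nc}{\newcommand}
\nc{\Z}{\mathbf{Z}} \nc{\Q}{\mathbf{Q}} \nc{\C}{\mathbf{C}}
\nc{\N}{\mathcal{N}} \nc{\cB}{\mathcal{B}} \nc{\cO}{\mathcal{O}}
\nc{\cI}{\mathcal{I}} \nc{\fu}{\mathfrak{u}}
\nc{\La}{\Lambda} \nc{\la}{\lambda} \nc{\al}{\alpha}
\nc{\vep}{\varepsilon} \nc{\vp}{\varphi}
\nc{\ot}{\otimes} \nc{\cl}{\colon} \nc{\ol}{\overline} \nc{\oh}{\overline{h}}
\nc{\te}{\tilde e} \nc{\tf}{\tilde f} \nc{\one}{\mathbf{1}}
\nc{\emax}[1]{\tilde e_{#1}^{\,\max}}
\nc{\esmax}[1]{\tilde e_{#1}^{*\max}}
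\nc{\set}[2]{\left\{#1\,;\,#2\right\}}
\DeclareMathOperator{\wt}{wt} \DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End} \DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im} \DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr} \DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Irr}{Irr} \DeclareMathOperator{\out}{out}
\DeclareMathOperator{\sink}{in} \DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tp}{top} \DeclareMathOperator{\soc}{soc}

\begin{document}

\title[Crystals for arbitrary Borcherds-Cartan matrices]
{Geometric Construction of Crystals for\\ Arbitrary Borcherds-Cartan Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We realize the crystals $B(\infty)$ and $B(\la)$ of an arbitrary integral
Borcherds-Cartan matrix, which need be neither symmetrizable nor even, by the
involutive subvarieties of nilpotent quiver varieties over function fields.
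For a symmetrizable matrix one may use number fields, and these subvarieties
are then the irreducible components.
\end{abstract}

\maketitle

\section*{Introduction}

Quiver varieties give geometric models for crystals. For a symmetric
Kac-Moody algebra, Kashiwara and Saito identified $B(\infty)$ with the set of
irreducible components of Lusztig's nilpotent varieties
(\cite{KS97}, \cite{Lus91}), and Saito obtained the highest weight crystals
$B(\la)$ from their framed versions (\cite{Sai}). Kang, Kashiwara and
Schiffmann carried both results over to the generalized Kac-Moody algebras
of Borcherds (\cite{Bo88}), assuming that the Borcherds-Cartan matrix is
{\it symmetric and even} (\cite{KKS1}, \cite{KKS2}). They use quivers with
loops and require half of the loops to be regular semisimple. By dropping
this requirement Bozec obtained the crystals of a larger algebra, again
attached to a symmetric matrix (\cite{Boz}).

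In the absence of imaginary simple roots, the theory has been extended to
{\it symmetrizable} matrices in several ways. Savage used quivers with
automorphisms (\cite{Sav}). Nandakumar and Tingley used rational points of
representation varieties of the Dlab-Ringel preprojective algebras
(\cite{NT}, \cite{DR}). Geiss, Leclerc and Schr\"oer used quivers with
multiplicities (\cite{GLS}), and their approach has recently led to a
construction of $B(\la)$ by Hoskins, Jackson and Vernet (\cite{HJV}) and to
Fei's monodromy bases (\cite{Fei}). In each of these works a symmetrizer is
built into the definition of the variety.

The crystals themselves need no symmetrizer. Littelmann's path model works
for every generalized Cartan matrix (\cite{Li}), and Joseph and Lamprou
constructed $B(\infty)$ for every integral Borcherds-Cartan matrix
(\cite{JL}).

In this paper we give a geometric construction in the same generality. Thus
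we remove both hypotheses on the matrix from the main theorem of
\cite{KKS1}, and we do not replace them by symmetrizability. As far as we
know, this is the first realization by quiver varieties of a crystal of
non-symmetrizable type, even among Kac-Moody types. It also appears to be
new for symmetrizable, non-symmetric matrices with imaginary indices.

We place a copy of the field $\Q(t)$ at each vertex, and on the edge between
$i$ and $j$ a field which has degree $-a_{ij}$ over one end and $-a_{ji}$
over the other. Since $\Q(t)$ contains copies of itself of every finite
index, no compatibility around cycles is required. (Ramified coverings of a
common base, which exist for symmetrizable matrices, are used in \cite{NW}
and \cite{Fei}.) The resulting nilpotent varieties $\N_\al$ are
infinite-dimensional, so the dimension count on which the earlier
constructions rest is not available. In fact the irreducible components of
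$\N_\al$ can be too few to form $B(\infty)$ (Example~\ref{ex:main}). We
replace them by the irreducible closed subsets which are {\it involutive},
in the sense that their ideal is closed under the Poisson bracket, and we
prove that these form $B(\infty)$. When the fields are finite over the ground
field, they are exactly the irreducible components. Taking all fields equal
to $\C$, we recover \cite[Theorem~4.4]{KKS1}.

Several ingredients are borrowed. The definition of the Kashiwara operators
by fibrations and the use of the crystal embedding theorem come from
\cite{Lus91} and \cite{KS97}. The regular semisimplicity condition and the
ways of exploiting it come from \cite{KKS1}, and the idea of working with
rational points for a modulated graph comes from \cite{NT}.

Section~1 collects what we need about abstract crystals. In Section~2 we
define $\N_\al$ and its involutive subvarieties. Section~3 contains the
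argument which replaces the dimension count (Proposition~\ref{P:key}) and
the resulting crystal structure. We identify this crystal with $B(\infty)$
in Section~4 (Theorem~\ref{thm:main}), and we treat $B(\la)$ in Section~5
(Theorem~\ref{thm:hw}).

\section{Abstract Crystals}

Let $I$ be a finite or countable set. Throughout, $A=(a_{ij})_{i,j\in I}$ is
a {\it Borcherds-Cartan matrix}, that is, an integer matrix such that
(i) $a_{ii}=2$ or $a_{ii}\le0$, (ii) $a_{ij}\le0$ for $i\ne j$, and
(iii) $a_{ij}=0$ if and only if $a_{ji}=0$. The index $i$ is {\it real} if
$a_{ii}=2$ and {\it imaginary} otherwise. We call $A$ {\it even} if all
$a_{ii}$ are even, and {\it symmetrizable} if $s_ia_{ij}=s_ja_{ji}$ for some
positive integers $s_i$. Fix a weight lattice $P$, linearly independent
simple roots $\al_i\in P$, and coroots $h_i\in\Hom(P,\Z)$ with
$\langle h_i,\al_j\rangle=a_{ij}$. Put $Q_+=\sum_i\Z_{\ge0}\al_i$.

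\begin{defi}[\cite{JKKS}, {\cite[3.1.1]{JL}}]\label{D:crystal}
A {\it crystal} is a set $B$ with maps $\wt\cl B\to P$,
$\te_i,\tf_i\cl B\to B\sqcup\{0\}$ and
$\vep_i,\vp_i\cl B\to\Z\sqcup\{-\infty\}$ such that, with the notation
$\wt_i=\langle h_i,\wt\rangle$,
\begin{enumerate}[(i)]
\item $\vp_i=\vep_i+\wt_i$, and $\te_ib=\tf_ib=0$ if $\vp_i(b)=-\infty$;
\item for $b,b'\in B$, we have $\tf_ib=b'$ if and only if $\te_ib'=b$;
\item in the situation of (ii), $\wt b'=\wt b-\al_i$, and $\vep_i(b')$
equals $\vep_i(b)+1$ for real $i$ and $\vep_i(b)$ for imaginary $i$.
\end{enumerate}
A {\it strict embedding} is an injective map which preserves
$\wt,\vep_i,\vp_i$ and commutes with all $\te_i,\tf_i$.
\end{defi}

The {\it elementary crystal} $B_i$ consists of elements $b_i(-n)$ of weight
$-n\al_i$ $(n\ge0)$, with $\tf_ib_i(-n)=b_i(-n-1)$. The value of
$\vep_i(b_i(-n))$ is $n$ for real $i$ and $0$ for imaginary $i$, and
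$\vep_j=-\infty$ for $j\ne i$.

The {\it tensor product} of two crystals is the following crystal structure
on their product (\cite{JKKS}, \cite[3.2.1]{JL}). Weights are added, and
$\vep_i(b\ot b')=\max(\vep_i(b),\vep_i(b')-\wt_i(b))$. The operator $\tf_i$
acts on $b$ if $\vp_i(b)>\vep_i(b')$, and on $b'$ otherwise. For real $i$,
the operator $\te_i$ acts on $b$ if $\vp_i(b)\ge\vep_i(b')$, and on $b'$
otherwise. For imaginary $i$, it acts on $b$ if
$\vp_i(b)>\vep_i(b')-a_{ii}$, acts on $b'$ if $\vp_i(b)\le\vep_i(b')$, and
gives $0$ in the remaining case.

\begin{thm}[{\cite[Theorem 3.3.2 and 3.3.4]{JL}}]\label{thm:char}
Up to isomorphism there is exactly one crystal $B(\infty)$ with the
following properties.
\begin{enumerate}[{\rm(i)}]
\item Its weights lie in $-Q_+$, and it has an element $\one$ of weight $0$.
\item Every $b\ne\one$ satisfies $\te_ib\ne0$ for some $i$.
\item For every $i$ there is a strict embedding
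$B(\infty)\to B(\infty)\ot B_i$ sending $\one$ to $\one\ot b_i(0)$.
\end{enumerate}
\end{thm}

For symmetrizable even $A$ this theorem is due to \cite{JKKS}, and
$B(\infty)$ is then the crystal of $U_q^-(\mathfrak g)$ constructed in
\cite{JKK}.

Let $\la\in P$ be dominant, so that $\la_i=\langle h_i,\la\rangle\ge0$ for
all $i$. Let $T_\la=\{t_\la\}$ be the crystal with $\wt=\la$ and
$\vep_i=-\infty$, and let $C=\{c\}$ be the crystal with $\wt=0$ and
$\vep_i=0$. We define $B(\la)$ as the connected component of
$\one\ot t_\la\ot c$ in $B(\infty)\ot T_\la\ot C$. For symmetrizable even
$A$ it is the crystal of the irreducible $U_q(\mathfrak g)$-module of highest
weight $\la$ (\cite{JKKS}). The arrows of the ambient crystal are given by
\begin{equation}\label{E:hw}
\tf_i(b\ot t_\la\ot c)=
\begin{cases}\tf_ib\ot t_\la\ot c&\text{if }\vp_i(b)+\la_i>0,\\
0&\text{otherwise.}\end{cases}
\end{equation}

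\section{Quiver variety}

We begin with the topology. Fix a subfield $k\subset\C$. By a {\it field} we
mean an extension $K$ of $k$ for which the set $\Sigma(K)$ of $k$-embeddings
$K\to\C$ is nonempty. This set may be infinite. For a $K$-vector space $X$
and $\sigma\in\Sigma(K)$, we put $X^\sigma=\C\ot_{\sigma,K}X$ and write
$x^\sigma=1\ot x$.

A {\it linear space} is a finite direct sum $X=\bigoplus_aX_a$, where $X_a$
is a finite-dimensional vector space over a field $E_a$. Let $\cO(X)$ be the
$\C$-algebra of functions $X\to\C$ generated by the coordinates of the
vectors $x_a^\sigma$, for all $a$ and all $\sigma\in\Sigma(E_a)$. The closed
subsets of $X$ are the common zero sets of subsets of $\cO(X)$. A subset
$Z\subset X$ carries the induced topology, and $\cI(Z)\subset\cO(X)$ denotes
its ideal.

\begin{lem}\label{L:dense}
For every finite set $S$ of pairs $(a,\sigma)$, the image of $X$ in
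$\prod_{S}X_a^\sigma$ is Zariski dense. Hence $\cO(X)$ is the polynomial ring
in the coordinates of all the $X_a^\sigma$, and $X$ is irreducible.
\end{lem}

\begin{proof}
The image is a $\Q$-subspace. It spans $\prod_SX_a^\sigma$ over $\C$, because
distinct embeddings of a field are linearly independent. So it contains the
$\Q$-span of a basis.
\end{proof}

If $E/K$ is finite and $X$ is an $E$-space, then
$\C\ot_{\sigma,K}X=\bigoplus_{\tau|\sigma}X^\tau$. Therefore $\cO(X)$ is
unchanged by restriction of scalars to $K$. A map given by rational formulas
over $K$ pulls elements of $\cO$ back to fractions whose denominators are
products of conjugates of the original denominators. In particular it is
continuous where it is defined. The rank of a matrix over $K$ is lower
semicontinuous, and a product of irreducible sets is irreducible, by the
usual proofs. By Lemma~\ref{L:dense}, a fraction $f$ defined at $x$ has a
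differential $df_x$, which is a linear form on
\[
T(X)=\bigoplus_{a,\sigma}X_a^\sigma
\]
involving only finitely many summands, and the chain rule holds.

We call $X$ {\it symplectic} if each $X_a$ has a symplectic form over $E_a$.
Let $\omega$ be the orthogonal sum of the induced forms on $T(X)$. We define
$H_f(x)\in T(X)$ and the Poisson bracket by
\[
df_x=\omega(H_f(x),\,\cdot\,),\qquad \{f,g\}(x)=dg_x(H_f(x)).
\]

\begin{defi}
A subset $Z\subset X$ is {\it involutive} if
$\{\cI(Z),\cI(Z)\}\subset\cI(Z)$. For $M\subset X$, we denote by $\Inv M$ the
set of irreducible involutive subsets of $M$ which are closed in $M$. We call
them the {\it involutive subvarieties} of $M$.
\end{defi}

Involutivity of $Z$ depends only on the closure of $Z$. If $Z$ is involutive
and the fractions $f,g$ vanish on a neighborhood of $x$ in $Z$, then
$\{f,g\}(x)=0$. Indeed, $\Delta f$ and $\Delta g$ lie in $\cI(Z)$ for some
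$\Delta\in\cO(X)$ with $\Delta(x)\ne0$.

\begin{lem}\label{L:product}
Let $L$ be a finite-dimensional symplectic $\Q$-space and let $Y\subset L$ be
a locally closed subvariety defined over $\Q$. Assume that $Y(\C)$ is
Lagrangian and that there is a dominant $\Q$-morphism from an open subset of
an affine space to $Y$. Let $K$ be a field and $X$ a symplectic linear space.
\begin{enumerate}[{\rm(a)}]
\item If $Z'\subset X$ is irreducible and involutive, then so is
$Z'\times Y(K)$.
\item If $Z\subset X\times Y(K)$ is irreducible and involutive, then so is
its projection $Z'\subset X$, and $Z$ is dense in $Z'\times Y(K)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Apply Lemma~\ref{L:dense} to the affine space. It shows that, for finite
$S\subset\Sigma(K)$, the image of $Y(K)$ is dense in the irreducible
Lagrangian variety $Y(\C)^S$. Hence $Y(K)$ is irreducible and involutive. If
$f$ vanishes on $Z'\times Y(K)$ and $(x,y)$ is a point of this set, then
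$f(\cdot,y)\in\cI(Z')$ and $f(x,\cdot)\in\cI(Y(K))$. The bracket on the
product is the sum of the brackets on the factors, and (a) follows.

(b) The first assertion holds because $\cI(Z')=\cI(Z)\cap\cO(X)$. In the same
way, for $\sigma\in\Sigma(K)$, the Zariski closure of the image of $Z$ in
$(K\ot L)^\sigma$ is coisotropic. Its dimension is thus at least
$\frac12\dim L$, so it is the closure of $Y(\C)$. Consequently the points
$(x,y)\in Z$ such that $Y$ is smooth at $y$ form a dense open subset of $Z$.

Take such a point and a finite set $S\subset\Sigma(K)$. Consider the
functions $g(x,\cdot)$, with $g\in\cI(Z)$, which involve only the embeddings
in $S$. They form an ideal $J$ whose elements vanish at $y$. The Hamiltonian
vector fields of the equations of $\ol{Y(\C)}{}^S$ preserve $J$, since these
equations belong to $\cI(Z)$. These vector fields are tangent to $Y(\C)^S$
and span its tangent space at $y$. If an element of $J$ had finite order of
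vanishing at $y$ along $Y(\C)^S$, one of the vector fields would lower this
order, and we would eventually reach an element of $J$ not vanishing at $y$.
So $J$ vanishes on $Y(\C)^S$. As $S$ is arbitrary, $\{x\}\times Y(K)$ lies in
the closure of $Z$. These points $x$ are dense in $Z'$, which proves (b).
\end{proof}

Now let $(I,H)$ be a quiver with finitely many arrows between any two
vertices, equipped with a fixed-point-free involution $h\mapsto\oh$ which
reverses the arrows. Choose an orientation $H=\Omega\sqcup\ol\Omega$, and let
$\sgn(h)$ be $1$ on $\Omega$ and $-1$ on $\ol\Omega$.

\begin{defi}
A {\it modulated quiver of type $A$} is such a quiver together with fields
$K_i$ $(i\in I)$ and $E_h=E_{\oh}$ $(h\in H)$, and $k$-embeddings
$K_{\out(h)}\to E_h$ of finite degree, subject to the following conditions:
\begin{enumerate}[(i)]
\item $-a_{ij}=\sum_{h\cl i\to j}[E_h:K_i]$ for $i\ne j$;
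\item there is a loop at $i$ if and only if $i$ is imaginary, and for every
loop $h$ at $i$ we have $E_h=K_i$ with the identity embedding.
\end{enumerate}
It is {\it of finite degree} if $[K_i:k]<\infty$ for all $i$.
\end{defi}

The number of pairs of loops at an imaginary vertex may be any positive
integer. It is not tied to $a_{ii}$, and so parity plays no role.

\begin{lem}\label{L:exist}
A modulated quiver of type $A$ always exists. There is one of finite degree
if and only if $A$ is symmetrizable.
\end{lem}

\begin{proof}
Take $k=\Q$, one pair of loops at each imaginary vertex, and one pair
$h,\oh$ between distinct vertices $i,j$ whenever $a_{ij}\ne0$. Put
\begin{equation}\label{E:standard}
K_i=\Q(t_i),\qquad E_h=\Q(s),\qquad
t_i\mapsto s^{-a_{ij}},\quad t_j\mapsto s^{-a_{ji}}.
\end{equation}
If $A$ is symmetrizable, we may take instead $K_i=\Q(2^{1/s_i})$ and
$E_h=\Q(2^{1/m})$, where $m=-s_ia_{ij}=-s_ja_{ji}$. Conversely, in finite
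degree $[K_i:k]a_{ij}=-\sum_{h\cl i\to j}[E_h:k]$ is symmetric in $i\ne j$.
\end{proof}

From now on we fix a modulated quiver of type $A$. For
$\al=\sum d_i\al_i\in Q_+$, put $V_i=K_i^{d_i}$,
$G_\al=\prod_iGL_{K_i}(V_i)$ and
\[
X_\al=\bigoplus_{h\in H}
\Hom_{E_h}\bigl(E_h\ot V_{\out(h)},\,E_h\ot V_{\sink(h)}\bigr).
\]
Here $E_h\ot V_i$ is formed over $K_i$. The pairings
$\sgn(h)\tr(B_{\oh}B'_h)$ make $X_\al$ a symplectic linear space. The group
$G_\al$ is irreducible, and its action on $X_\al$ preserves the bracket. A
{\it subrepresentation} of $B\in X_\al$ is a family of $K_i$-subspaces
$V'_i\subset V_i$ such that
$B_h(E_h\ot V'_{\out(h)})\subset E_h\ot V'_{\sink(h)}$ for all $h$. We define
the moment map by
\[
\mu_i(B)=\sum_{\out(h)=i}\sgn(h)\Tr_{E_h/K_i}(B_{\oh}B_h)\in\End_{K_i}(V_i),
\]
where the field trace is applied to each matrix entry.

The {\it unfolded quiver} has vertices $(i,\sigma)$ with
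$\sigma\in\Sigma(K_i)$. For $h\cl i\to j$ and $\tau\in\Sigma(E_h)$, it has an
arrow from $(i,\tau|_{K_i})$ to $(j,\tau|_{K_j})$. The matrices $B_h^\tau$
form a complex representation of this quiver. Since
$\sigma\circ\Tr_{E_h/K_i}=\sum_{\tau|\sigma}\tau$, the function
$\mu_i^\sigma$ is its usual moment map at the vertex $(i,\sigma)$. The group
$GL(V_i^\sigma)$ acts on the finitely many coordinates adjacent to this
vertex. Writing $u\cdot B\in T(X_\al)$ for the infinitesimal action of
$u\in\End(V_i^\sigma)$, we have the usual identity
\begin{equation}\label{E:moment}
H_{\tr(u\mu_i^\sigma)}(B)=u\cdot B.
\end{equation}

We say that the loops at $i$ are {\it triangular} if, in some basis over an
algebraic closure of $K_i$, those in $\ol\Omega$ are upper triangular and
those in $\Omega$ are strictly upper triangular. Let $\N_\al$ be the set of
$B\in X_\al$ such that
\begin{enumerate}[(N1)]
\item $B$ has a finite filtration by subrepresentations whose successive
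quotients are each concentrated at one vertex and have triangular loops;
\item $\mu_i(B)=0$ for all $i$;
\item for every loop $h\in\ol\Omega$, the characteristic polynomial of $B_h$
has no multiple root.
\end{enumerate}
All three conditions pass to subrepresentations and quotients, and (N1) is
preserved by extensions. Suppose that $A$ is symmetric and even, that $k$ and
all the fields equal $\C$, and that $H$ has $2-a_{ii}$ loops at $i$. Then
$\N_\al$ is the variety of \cite[Section~2]{KKS1}.

\begin{lem}\label{L:onevertex}
We have $\N_{l\al_i}=Y(K_i)$ for a variety $Y$ which satisfies the hypotheses
of Lemma~\ref{L:product}.
\end{lem}

\begin{proof}
For real $i$ we take a point. For imaginary $i$, the conditions (N1)--(N3)
define a variety $Y$ over $\Q$, and $Y(\C)$ is Lagrangian by
\cite[Lemma~2.2]{KKS1}. Fix a loop $h\in\Omega$ at $i$. For upper triangular
tuples satisfying (N3), the operator $\mathrm{ad}\,B_{\oh}$ is invertible on
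strictly upper triangular matrices. So (N2) determines $B_h$ as a rational
function of the other loops. The upper triangular points of $Y$ therefore
form an open subset of an affine space, whose product with $GL_l$ maps onto
$Y$.
\end{proof}

\begin{lem}\label{L:stable}
The closure of an involutive subset $Z\subset\N_\al$ is $G_\al$-stable.
\end{lem}

\begin{proof}
The function $\tr(u\mu_i^\sigma)$ lies in $\cI(Z)$. By \eqref{E:moment},
$\cI(Z)$ is stable under the Lie algebra of $GL(V_i^\sigma)$. This connected
group acts rationally on the polynomial ring $\cO(X_\al)$, so it preserves
$\cI(Z)$. On any given function, an element $g\in G_\al$ acts as the product
of finitely many of the $g_i^\sigma$.
\end{proof}

Fix $i\in I$. The $K_i$-space
$\widetilde V_i=\bigoplus_{h\cl i\to j,\ j\ne i}E_h\ot V_j$ has dimension
$-\sum_{j\ne i}a_{ij}d_j$. Define $K_i$-linear maps
\[
p=(B_h|_{V_i})_h\cl V_i\to\widetilde V_i,\qquad
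q=\sum_h\sgn(h)\Tr_{E_h/K_i}\circ B_{\oh}\cl\widetilde V_i\to V_i .
\]
The trace forms are nondegenerate, so giving the maps $B_h$ between $i$ and
the other vertices amounts to giving an arbitrary pair $(p,q)$. In these
terms,
\[
\mu_i(B)=qp+\sum_{h\cl i\to i}\sgn(h)B_{\oh}B_h .
\]
Let $W_i(B)$ be the subrepresentation generated by the $V_j$ with $j\ne i$.
Its $i$-th component is the smallest loop-stable subspace containing
$\Img q$. Let $U_i(B)$ be the largest subrepresentation concentrated at $i$,
that is, the largest loop-stable subspace of $\Ker p$. Put
\[
\tp_i(B)=\dim_{K_i}V/W_i(B),\qquad \soc_i(B)=\dim_{K_i}U_i(B).
\]
These functions are upper semicontinuous. The strata
$\N_{\al,l,i}=\set{B\in\N_\al}{\tp_i(B)=l}$ are therefore locally closed in
$\N_\al$. For an irreducible set $\La\subset\N_\al$, we write $\tp_i(\La)$
and $\soc_i(\La)$ for the minimal values, which are attained on a dense open
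subset.

Define $B^*$ by $(B^*)_h=B_{\oh}^t$ if $h$ is not a loop, and by
$(B^*)_h=-\sgn(h)B_h^t$ if $h$ is a loop.

\begin{lem}\label{L:star}
\begin{enumerate}[{\rm(a)}]
\item The map $*$ induces involutions of $\N_\al$ and of $\Inv\N_\al$.
Moreover $W_i(B^*)\cong(B/U_i(B))^*$ and $\tp_i(B^*)=\soc_i(B)$.
\item If $\al\ne0$, then every $B\in\N_\al$ and every $\La\in\Inv\N_\al$ has
$\tp_i>0$ for some $i$.
\end{enumerate}
\end{lem}

\begin{proof}
The involution $*$ changes the sign of $\omega$ and satisfies
$\mu_i(B^*)=\mu_i(B)^t$. The subrepresentations of $B^*$ are the annihilators
of those of $B$. This gives (a). For a point $B$, assertion (b) follows by
looking at the last quotient in (N1). For $\La$, apply this to a point where
the finitely many $\tp_i$ with $d_i>0$ are all minimal.
\end{proof}

\section{Crystal Structure}

Fix $i\in I$, $l\ge0$ and $\beta\in Q_+$, and put $\al=\beta+l\al_i$. Write
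$V=V'\oplus V''$, with $V'$ of dimension $\beta$ and $V''$ of dimension
$l\al_i$. Decomposing matrices into blocks, we obtain
\[
X_\al=X^0\oplus R\oplus R^-,\qquad X^0=X_\beta\oplus X_{l\al_i},
\]
where $R$ consists of the blocks from $V''$ to $V'$, and $R^-$ of the blocks
from $V'$ to $V''$. Thus $X^+=X^0\oplus R$ is the space of those $B$ for which
$V'$ is a subrepresentation. In $T(X_\al)$ we have
\begin{equation}\label{E:perp}
T(X^+)^\perp=T(R).
\end{equation}

We write a point of $X^+$ as $B=(b,r)$ with $b=(B',B'')$. The element $r$
consists of $y=p|_{V_i''}$ and of maps $z_h\cl V_i''\to V_i'$ for the loops
$h$ at $i$. For $j\ne i$ we have $\mu_j(B)=\mu_j(B')$. The matrix $\mu_i(B)$
is block triangular, with diagonal blocks $\mu_i(B')$ and $\mu_i(B'')$ and
with off-diagonal block
\[
\nu(B)=\nu_b(r)=q'y+\sum_{h\cl i\to i}\sgn(h)
\bigl(B'_{\oh}z_h+z_{\oh}B''_h\bigr)\in\Hom(V_i'',V_i').
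\]
Here $p',q'$ denote the maps $p,q$ of $B'$. Note that $\nu_b$ is
$K_i$-linear. Put $\fu=\Hom_{K_i}(V_i',V_i'')$, so that
$1+\fu\subset G_\al$. By \eqref{E:moment},
\begin{equation}\label{E:nu}
\omega(u\cdot B,v)=\sum_\sigma\tr\bigl(u^\sigma d\nu_B^\sigma(v)\bigr)
\qquad\bigl(B\in X^+,\ u\in T(\fu),\ v\in T(X^+)\bigr).
\end{equation}

Let $M\subset\N_{\beta,0,i}\times\N_{l\al_i}$ be the open subset on which
$B'_h$ and $B''_h$ have no common eigenvalue, for every loop $h\in\ol\Omega$
at $i$. It projects onto $\N_{\beta,0,i}$: given $B'$, we may take the loops
of $B''$ in $\Omega$ to be zero, and those in $\ol\Omega$ to be diagonal with
suitable rational entries. Finally, put $F=\N_{\al,l,i}\cap X^+$.

Part (a) of the next lemma is proved as in \cite[Proposition~3.1]{KKS1}.

\begin{lem}\label{L:chart}
\begin{enumerate}[{\rm(a)}]
\item We have $F=\set{(b,r)}{b\in M,\ \nu_b(r)=0}$, and $\nu_b$ is surjective
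for $b\in M$. Hence the projection $\pi\cl F\to M$ is a locally trivial
bundle of $K_i$-vector spaces.
\item The map $(u,B)\mapsto(1+u)\cdot B$ is a homeomorphism from
$\fu\times F$ onto an open subset of $\N_{\al,l,i}$, whose
$G_\al$-translates cover $\N_{\al,l,i}$.
\item For $b\in M$ there are an open set $O_b\subset X_\al$ containing $b+R$
and a rational map $\rho\cl O_b\to X_\al$, with denominators constant on
$b+R$, which is the identity on $O_b\cap X^+$ and sends each
$B\in O_b\cap\N_{\al,l,i}$ into $F\cap G_\al B$.
\item Let $f\in\cO(X_\al)$ and $B\in b+R$. If $H_f(B)$ is orthogonal to
$T(\fu)\cdot B$, then $H_{f\circ\rho}(B)=H_f(B)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $B\in X^+$ we have $W_i(B)=W_i(B')$, so $\tp_i(B)=l+\tp_i(B')$. The
description of $F$ now follows from (N1)--(N3). If $i$ is real, then
$\tp_i(B')=0$ means that $q'$ is surjective, and hence so is $\nu_b$. If $i$
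is imaginary and $h\in\Omega$ is a loop at $i$, then $z_h$ contributes
$B'_{\oh}z_h-z_hB''_{\oh}$ to $\nu_b$. This is a bijective function of $z_h$,
because the two spectra are disjoint. Local triviality follows from Cramer's
rule.

(b), (c) The $i$-th component of $W_i(B)$ is spanned by the vectors obtained
by applying a monomial in the loops to $q(\tilde v)$, with
$\tilde v\in\widetilde V_i$. Choose $\dim V_i'$ such expressions whose values
at $b$ form a basis of $V_i'$. For any $B\in X_\al$, their values are the
columns of a matrix with a square block $D(B)$ in $V_i'$ and a block $D'(B)$
in $V_i''$. Put
\[
O_b=\{\det D\ne0\},\qquad u(B)=D'(B)D(B)^{-1}\in\fu,\qquad
\rho(B)=(1-u(B))\cdot B .
\]
On $X^+$ we have $D'=0$, and $D$ depends only on $B'$. For
$B\in O_b\cap\N_{\al,l,i}$ we have $W_i(B)=(1+u(B))V'$, so $\rho(B)\in F$.
This proves (c). The map in (b) is a continuous bijection onto the set of
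$B\in\N_{\al,l,i}$ with $W_i(B)\cap V''=0$. Since $D((1+u)\cdot B)=D(B)$, this
set is the union of the open sets $O_b\cap\N_{\al,l,i}$. On each of them the
inverse is $B\mapsto(u(B),\rho(B))$. Every $G_\al$-orbit in $\N_{\al,l,i}$
meets $F$, and (b) follows.

(d) Since $u(B)=0$, the chain rule gives
$d(f\circ\rho)_B(v)=df_B(v)-df_B(du_B(v)\cdot B)$. The last term vanishes by
assumption.
\end{proof}

\begin{prop}\label{P:key}
There is a bijection $\Inv\N_{\beta,0,i}\to\Inv\N_{\al,l,i}$, given by
\[
Z'\longmapsto
\set{B\in\N_{\al,l,i}}{W_i(B)\text{ is isomorphic to a point of }Z'}.
\]
\end{prop}

\begin{proof}
By Lemmas~\ref{L:product} and~\ref{L:onevertex}, the map
$Z'\mapsto(Z'\times\N_{l\al_i})\cap M$ is a bijection from
$\Inv\N_{\beta,0,i}$ to $\Inv M$. By Lemma~\ref{L:stable}, its values are
stable under $G_\beta\times G_{l\al_i}$. It remains to show that
\begin{equation}\label{E:induce}
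Z^0\longmapsto Z=G_\al\cdot\pi^{-1}(Z^0)
\end{equation}
is a bijection from $\Inv M$ to $\Inv\N_{\al,l,i}$. In Steps 1--3, $Z^0$
denotes any closed subset of $M$ stable under $G_\beta\times G_{l\al_i}$, and
$Z$ is given by \eqref{E:induce}.

\medskip\noindent
\underline{Step 1)} {\it The set $Z$ is closed in $\N_{\al,l,i}$, it satisfies
$Z\cap F=\pi^{-1}(Z^0)$, and it is irreducible if and only if $Z^0$ is.}

An element of $G_\al$ which carries a point $B\in F$ into $F$ preserves
$V'=W_i(B)$. This gives $Z\cap F=\pi^{-1}(Z^0)$. In the open set of
Lemma~\ref{L:chart}(b), the set $Z$ thus corresponds to
$\fu\times\pi^{-1}(Z^0)$. So $Z$ is closed, and $Z^0$ is irreducible if $Z$
is. If $Z^0$ is irreducible, then so are the vector bundle $\pi^{-1}(Z^0)$
and the image $Z$ of $G_\al\times\pi^{-1}(Z^0)$.

\medskip\noindent
\underline{Step 2)} {\it If $Z$ is involutive, then so is $Z^0$.}

Let $f_1,f_2\in\cI(Z^0)\subset\cO(X^0)$, regarded as functions on $X_\al$.
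Let $b\in Z^0$ and $B=(b,0)\in Z$. The vector $H_{f_m}(B)$ lies in $T(X^0)$,
and $\nu$ vanishes identically on $X^0$. By \eqref{E:nu} and
Lemma~\ref{L:chart}(d), we obtain $H_{f_m\circ\rho}(B)=H_{f_m}(B)$. The
functions $f_m\circ\rho$ vanish on $Z\cap O_b$. Therefore
$\{f_1,f_2\}(b)=\{f_1\circ\rho,f_2\circ\rho\}(B)=0$.

\medskip\noindent
\underline{Step 3)} {\it If $Z^0$ is involutive, then so is $Z$.}

By $G_\al$-invariance, it suffices to consider brackets at a point
$B=(b,r)\in Z\cap F$. We claim that for each $f\in\cI(Z)$ there are
$g\in\cI(Z^0)$ and $u\in T(\fu)$ such that
\begin{equation}\label{E:decomp}
H_f(B)-u\cdot B\in H_g(b)+T(R).
\end{equation}
Choose a complement $R_1$ of $\Ker\nu_b$ in $R$. For $b_1$ near $b$ in $X^0$,
let $s_{b_1}$ be the inverse of $\nu_{b_1}|_{R_1}$, and put
\[
\theta(b_1,r_1)=\bigl(b_1,\ r_1-s_{b_1}\nu_{b_1}(r_1)\bigr).
\]
Then $f\circ\theta(b_1,r_1)=0$ for all $b_1\in Z^0$ near $b$ and all
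$r_1\in R$. So $d(f\circ\theta)_B$ is zero on $T(R)$. After clearing
denominators, we see that it agrees on $T(X^0)$ with $dg_b$ for some
$g\in\cI(Z^0)$. On the other hand $\nu(B)=0$, and hence
\[
d(f\circ\theta)_B(v)=df_B(v)-df_B\bigl(s_b\,d\nu_B(v)\bigr)
\qquad(v\in T(X^+)).
\]
The linear form $df_B\circ s_b$ involves only finitely many $\sigma$, so it is
the trace pairing with some $u\in T(\fu)$. By \eqref{E:nu}, the vector
$H_f(B)-u\cdot B-H_g(b)$ is orthogonal to $T(X^+)$. Now \eqref{E:perp} gives
\eqref{E:decomp}.

For $f\in\cI(Z)$, the function $u\mapsto f((1+u)\cdot B)$ vanishes on $\fu$,
so $H_f(B)$ is orthogonal to $T(\fu)\cdot B$. Applying this to the functions
in \eqref{E:moment}, we see that $T(\fu)\cdot B$ is isotropic. Thus, for
$f_1,f_2\in\cI(Z)$ and $g_m,u_m$ as in \eqref{E:decomp},
\begin{align*}
\omega\bigl(H_{f_1}(B),H_{f_2}(B)\bigr)
&=\omega\bigl(H_{f_1}(B)-u_1\cdot B,\ H_{f_2}(B)-u_2\cdot B\bigr)\\
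&=\omega\bigl(H_{g_1}(b),H_{g_2}(b)\bigr)=0 .
\end{align*}

\medskip\noindent
\underline{Step 4)} {\it Every $Z\in\Inv\N_{\al,l,i}$ has the form
\eqref{E:induce}, with $Z^0$ closed and stable.}

Let $(b,r)\in Z\cap F$ and $L=\Ker\nu_b$. We show that $Z$ contains the whole
fiber $b+L$ of $\pi$. Let $J\subset\cO(L)$ consist of the restrictions to
$b+L$ of the elements of $\cI(Z)$. Take $v\in T(L)$. By \eqref{E:perp}, the
linear function $\eta=\omega(v,\cdot)\in\cO(X_\al)$ vanishes on $X^+$. Hence
$\eta\circ\rho$ vanishes on $O_b\cap\N_{\al,l,i}$ and on $b+R$. For a
suitable product $\Delta$ of conjugates of $\det D$, we therefore have
\[
f=\Delta\cdot(\eta\circ\rho)\in\cI(Z).
\]
At every $B\in b+L$ we have $d\nu_B(v)=\nu_b(v)=0$. By \eqref{E:nu} and
Lemma~\ref{L:chart}(d), it follows that $H_f(B)=\Delta(b)\,v$, and
$\Delta(b)\ne0$. So for $g\in\cI(Z)$, the element $\{f,g\}$ of $\cI(Z)$
restricts on $b+L$ to $\Delta(b)\,\partial_vg$.

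We have shown that $J$ is stable under all partial derivatives of the
polynomial ring $\cO(L)$. All its elements vanish at $r$, so $J=0$. Since $Z$
is closed in $\N_{\al,l,i}$, it contains $b+L$. Thus
$Z\cap F=\pi^{-1}(Z^0)$, where $Z^0=Z\cap X^0$ is closed in $M$. By
Lemma~\ref{L:stable}, $Z^0$ is stable and $Z=G_\al\cdot(Z\cap F)$.

\medskip
By Steps 1 and 3, the map \eqref{E:induce} sends $\Inv M$ injectively into
$\Inv\N_{\al,l,i}$. By Steps 4, 1 and 2, it is surjective.
\end{proof}

Intersection with $\N_{\al,l,i}$ and closure in $\N_\al$ are mutually inverse
bijections between $\set{\La\in\Inv\N_\al}{\tp_i(\La)=l}$ and
$\Inv\N_{\al,l,i}$, because involutivity depends only on the closure. Hence
Proposition~\ref{P:key} yields a bijection
\begin{equation}\label{E:emax}
\emax{i}\cl\set{\La\in\Inv\N_\al}{\tp_i(\La)=l}\longrightarrow
\set{\La'\in\Inv\N_\beta}{\tp_i(\La')=0}.
\end{equation}

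\begin{cor}\label{C:cover}
\begin{enumerate}[{\rm(a)}]
\item The set $\Inv\N_\al$ is finite, and its members cover $\N_\al$. The
irreducible components of $\N_\al$ are its maximal members.
\item If the modulated quiver is of finite degree, then every member of
$\Inv\N_\al$ has dimension $\frac12\dim_kX_\al$, and $\Inv\N_\al$ is the set
$\Irr\N_\al$ of irreducible components.
\end{enumerate}
\end{cor}

\begin{proof}
We use induction on $\sum d_i$, the case $\al=0$ being clear.

(a) Finiteness follows from Lemma~\ref{L:star}(b) and \eqref{E:emax}. Given
$B\in\N_\al$, choose $i$ with $l=\tp_i(B)>0$. By induction $W_i(B)$ is
isomorphic to a point of some $\La'\in\Inv\N_{\al-l\al_i}$, and
$\tp_i(\La')=0$ because $\tp_i(W_i(B))=0$. Then $B$ lies in the preimage of
$\La'$ under \eqref{E:emax}. The last assertion follows from the first two.

(b) In this case $\cO(X_\al)$ is the ring of complex polynomial functions on
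the finite-dimensional $k$-space $X_\al$, and our topology is its Zariski
topology. With $l>0$ and the notation of Proposition~\ref{P:key},
Lemma~\ref{L:chart} shows that $Z$ is birational to
$Z'\times\N_{l\al_i}\times\fu\times\Ker\nu_b$. The first two factors have total
dimension $\frac12\dim_kX^0$, by induction and Lemma~\ref{L:onevertex}. The
last two have total dimension $\dim_kR=\dim_kR^-$. This proves the dimension
formula. It follows that no member of $\Inv\N_\al$ is properly contained in
another.
\end{proof}

Put $\cB=\coprod_{\al\in Q_+}\Inv\N_\al$, and let $\one$ be its unique element
with $\al=0$. By \eqref{E:emax}, an element $\La\in\cB$ is determined by
$\emax{i}\La$ and $\tp_i(\La)$. The first can be any element with $\tp_i=0$,
and the second any nonnegative integer. We let $\tf_i$ and $\te_i$ keep
$\emax{i}\La$ fixed and change $\tp_i(\La)$ by $+1$ and $-1$ respectively,
with $\te_i\La=0$ when $\tp_i(\La)=0$. For $\La\in\Inv\N_\al$ we set
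\[
\wt\La=-\al,\qquad
\vep_i(\La)=\begin{cases}\tp_i(\La)&\text{if $i$ is real,}\\
0&\text{if $i$ is imaginary,}\end{cases}\qquad
\vp_i=\vep_i+\wt_i .
\]
The axioms of Definition~\ref{D:crystal} hold by construction, and we obtain:

\begin{thm}\label{thm:crystal}
With these maps, $\cB$ is a crystal. \qed
\end{thm}

We also put $\esmax{i}=*\circ\emax{i}\circ*$. By Lemma~\ref{L:star}(a),
statements about $\emax{i}$, $\tp_i$ and $W_i(B)$ have dual versions about
$\esmax{i}$, $\soc_i$ and $B/U_i(B)$. The following lemma and its dual allow
us to compute with general points.

\begin{lem}\label{L:generic}
Let $\La\in\Inv\N_\al$, $l=\tp_i(\La)$ and $\La'=\emax{i}\La\subset\N_\beta$.
\begin{enumerate}[{\rm(a)}]
\item Let $O'\subset\La'$ be nonempty, open and $G_\beta$-stable. Then the
points $B\in\La\cap\N_{\al,l,i}$ such that $W_i(B)$ is isomorphic to a point
of $O'$ form a nonempty open subset of $\La$.
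\item Let $\Gamma$ be dense in $\La\cap\N_{\al,l,i}$. Then the points of
$\N_\beta$ isomorphic to some $W_i(B)$ with $B\in\Gamma$ form a dense subset
of $\La'$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z''$ be a proper, closed, $G_\beta$-stable subset of
$\La'\cap\N_{\beta,0,i}$. The points $B$ with $W_i(B)$ isomorphic to a point
of $Z''$ form a closed subset of $\La\cap\N_{\al,l,i}$, by Step~1 above. It
is a proper subset because $F\to\N_{\beta,0,i}$ is surjective. Both
assertions follow.
\end{proof}

\section{Geometric Construction of $B(\infty)$}

For $i\in I$, we follow \cite{KS97} and consider the map
\[
\Psi_i\cl\cB\to\cB\ot B_i,\qquad
\Psi_i(\La)=\esmax{i}\La\ot b_i(-\soc_i(\La)).
\]

\begin{thm}\label{thm:embedding}
For every $i\in I$, the map $\Psi_i$ is a strict embedding.
\end{thm}

The proof uses the following lemma.

\begin{lem}\label{L:commute}
For all $i,j\in I$ and $\La\in\cB$, we have
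$\emax{j}\esmax{i}\La=\esmax{i}\emax{j}\La$. If $i\ne j$, then moreover
$\soc_i(\emax{j}\La)=\soc_i(\La)$ and $\tp_j(\esmax{i}\La)=\tp_j(\La)$.
\end{lem}

\begin{proof}
For $B\in\N_\al$, put $W=W_j(B)$ and $U=U_i(B)$. By the definitions,
$U_i(W)=U\cap W$ and $W_j(B/U)=(W+U)/U$. Hence
\begin{equation}\label{E:subquot}
W_j(B/U)\cong W/U_i(W).
\end{equation}
By Lemma~\ref{L:generic}(a) and its dual, there is a dense open subset
$\Gamma\subset\La$ on which
\begin{gather*}
\tp_j(B)=\tp_j(\La),\qquad \soc_i(B)=\soc_i(\La),\\
\soc_i(W)=\soc_i(\emax{j}\La),\qquad \tp_j(B/U)=\tp_j(\esmax{i}\La).
\end{gather*}
Apply Lemma~\ref{L:generic}(b) and its dual, in either order. We find that
the points isomorphic to \eqref{E:subquot} for some $B\in\Gamma$ form a dense
subset of both $\emax{j}\esmax{i}\La$ and $\esmax{i}\emax{j}\La$. So these
two sets coincide. If $i\ne j$, then $U\subset W$, and therefore
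$\soc_i(W)=\soc_i(B)$ and $\tp_j(B/U)=\tp_j(B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embedding}]
The map $\Psi_i$ preserves weights, and it is injective by the dual of
\eqref{E:emax}. We must show that it preserves $\vep_j$ and commutes with
$\te_j$ and $\tf_j$.

\medskip\noindent
\underline{Case 1)} $j\ne i$.

On $\cB\ot B_i$, the maps $\vep_j,\te_j,\tf_j$ are those of the first factor.
Let $\La=\tf_j^{\,l}\La_0$ with $\tp_j(\La_0)=0$. Lemma~\ref{L:commute} says
that $\soc_i(\La)=\soc_i(\La_0)$, that $\tp_j(\esmax{i}\La_0)=0$, and that
$\esmax{i}\La=\tf_j^{\,l}\esmax{i}\La_0$. This proves the assertion.

\medskip\noindent
\underline{Case 2)} $j=i$.

Fix $\La_0\in\Inv\N_\beta$ with $\tp_i(\La_0)=0$, and put
\[
\La_l=\tf_i^{\,l}\La_0,\qquad c=\soc_i(\La_0),\qquad \Xi=\esmax{i}\La_0 .
\]
By the crystal axioms, it is enough to prove
\begin{equation}\label{E:goal}
\te_i\Psi_i(\La_0)=0,\qquad \vep_i(\Psi_i(\La_0))=0,\qquad
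\Psi_i(\La_l)=\tf_i^{\,l}\Psi_i(\La_0)\quad(l\ge0).
\end{equation}
Lemma~\ref{L:commute} gives $\emax{i}\esmax{i}\La_l=\Xi$. In particular
$\tp_i(\Xi)=0$. Comparing weights, we obtain
\begin{equation}\label{E:Psi}
\Psi_i(\La_l)=\tf_i^{\,s}\Xi\ot b_i(-c-l+s),\qquad s=c+l-\soc_i(\La_l).
\end{equation}
It remains to compute $\soc_i(\La_l)$. In the notation of Section~3, it is
the minimum of $\soc_i(B)$ over the points $B\in F$ with $B'\in\La_0$. Put
$d=\dim_{K_i}V_i'$ and $n=\dim_{K_i}\widetilde V_i$. Then
\[
\vp_i(\Xi)=\wt_i(\Xi)=n-a_{ii}(d-c).
\]

(a) Suppose that $i$ is real. For $B'\in\La_0\cap\N_{\beta,0,i}$, the space
$\Ker q'$ has dimension $n-d$ and contains $\Img p'$. The largest rank of
$p'$ is $d-c$, so $m=n-2d+c$ is nonnegative. The map
$y\cl V_i''\to\Ker q'$ is arbitrary. Hence the largest rank of $p=(p',y)$ is
$d-c+\min(l,m)$, and $s=\min(l,m)$ in \eqref{E:Psi}.

On the other hand, $\vp_i(\Xi)=m+c\ge c=\vep_i(b_i(-c))$. So $\te_i$ acts on
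the first factor of $\Xi\ot b_i(-c)$ and gives $0$, and the value of $\vep_i$
is $\max(0,-m)=0$. The first $m$ applications of $\tf_i$ act on the first
factor, and all later ones act on the second. This proves \eqref{E:goal}.

(b) Suppose that $i$ is imaginary and $n=0$. Then $p=q=0$, so $\tp_i$ and
$\soc_i$ both equal the dimension at $i$. Hence $d=c=0$, $\soc_i(\La_l)=l$ and
$s=0$. Since $\vp_i(\Xi)=0$, the operators $\te_i$ and $\tf_i$ act on the
second factor, and \eqref{E:goal} holds.

(c) Suppose that $i$ is imaginary and $n>0$. Then
$\vp_i(\tf_i^{\,r}\Xi)\ge n>0$ for all $r\ge0$. This gives the first two
equalities in \eqref{E:goal}, and it shows that $\tf_i$ always acts on the
first factor. We must therefore prove $\soc_i(\La_l)=c$. Since
$U_i(B')\subset U_i(B)$, we have $\soc_i(\La_l)\ge c$.

For the reverse inequality we use the eigenvector argument of \cite{KKS1}.
Fix a loop $h\in\Omega$ at $i$. Choose $(B',B'')\in M$ with $B'\in\La_0$,
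$\soc_i(B')=c$, and $B''_{\oh}$ diagonal in a basis $v_1,\dots,v_l$ of
$V_i''$. As $n>0$, we can choose $y$ so that it kills none of these vectors.
Let all the blocks $z$ other than $z_h$ be zero, and solve $\nu=0$ for $z_h$
as in Lemma~\ref{L:chart}(a). We obtain a point $B\in F$ with
$B_{\oh}=B'_{\oh}\oplus B''_{\oh}$. This operator has distinct eigenvalues
and preserves $U_i(B)$. So $U_i(B)$ is the sum of $U_i(B)\cap V_i'=U_i(B')$
and the span of some of the vectors $v_1,\dots,v_l$. None of them lies in
$\Ker p$. Hence $\soc_i(B)=c$, as required.
\end{proof}

We can now prove our main theorem.

\begin{thm}\label{thm:main}
Let $A$ be any Borcherds-Cartan matrix. Modulated quivers of type $A$ exist,
and for each of them there is an isomorphism of crystals
\[
\cB=\coprod_{\al\in Q_+}\Inv\N_\al\overset{\sim}{\longrightarrow}B(\infty).
\]
If $A$ is symmetrizable, the modulated quiver can be chosen of finite degree.
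For every such choice, $\cB=\coprod_{\al\in Q_+}\Irr\N_\al$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:crystal}, Lemma~\ref{L:star}(b) and
Theorem~\ref{thm:embedding}, $\cB$ is a crystal with the three properties of
Theorem~\ref{thm:char}. The remaining assertions are Lemma~\ref{L:exist} and
Corollary~\ref{C:cover}(b).
\end{proof}

The next example shows that $\Inv$ cannot be replaced by $\Irr$ in general.

\begin{example}\label{ex:main}
The matrix
\[
A=\begin{pmatrix}2&-2&-1\\-1&2&-1\\-1&-1&2\end{pmatrix}
\]
is not symmetrizable, because $a_{12}a_{23}a_{31}\ne a_{21}a_{32}a_{13}$. Take
the modulated quiver \eqref{E:standard}, and let $\Omega$ consist of
$a\cl1\to2$, $b\cl2\to3$ and $c\cl1\to3$. The vertices of the unfolded quiver
are the pairs $(i,z)$ with $z\in\C$ transcendental. Its edges join each
vertex to its image under the map
\[
(2,z)\mapsto(1,z^2),\qquad(1,z)\mapsto(3,z),\qquad(3,z)\mapsto(2,z).
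\]
This map has no periodic point, so the underlying graph is a forest.

Let $\al=2(\al_1+\al_2+\al_3)$. The linear subspace
$\La_0=\set{B}{B_h=0\text{ for }h\in\ol\Omega}$ belongs to $\Inv\N_\al$. For
$x\in\Q$, define $B(x)$ by
\[
B_a=B_b=\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad
B_c=\begin{pmatrix}1&0\\0&2\end{pmatrix},\qquad
B_{\ol a}=B_{\ol b}=-B_{\ol c}=\begin{pmatrix}0&x\\0&0\end{pmatrix}.
\]
Using $[E_a:K_1]=2$, one checks that $\mu_1=\mu_2=\mu_3=0$. The first basis
vectors span a subrepresentation, and $\ol\Omega$ acts by zero on it and on
the quotient. So $B(x)\in\N_\al$. The points $B(x)$ form an irreducible set.
By Corollary~\ref{C:cover}(a), they all lie in one $\La_1\in\Inv\N_\al$, and
clearly $\La_1\ne\La_0$.

We claim that $\La_0\subset\La_1$. Let $f\in\cI(\La_1)$. It involves only a
finite subforest, and it vanishes on $G_\al\cdot B(0)$ by
Lemma~\ref{L:stable}. By Lemma~\ref{L:dense}, $G_\al$ has dense image in the
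product of the groups $GL_2(\C)$ over the vertices of this subforest. That
product acts transitively on the families of invertible matrices indexed by
its edges. Hence $f$ vanishes on $\La_0$, as claimed.

Thus $\La_0$ is not an irreducible component. The number of irreducible
components of $\N_\al$ is strictly smaller than the number of elements of
weight $-\al$ in $B(\infty)$.
\end{example}

\section{Geometric Construction of $B(\la)$}

Let $\la\in P$ be dominant. We add a framing as in \cite{Sai} and
\cite{KKS2}. Put $L_\al=\bigoplus_i\Hom_{K_i}(V_i,K_i^{\la_i})$, and regard
$X_\al\times L_\al$ as a subset of the symplectic linear space
\[
X_\al\oplus L_\al\oplus\bigoplus_i\Hom_{K_i}(K_i^{\la_i},V_i).
\]
A point $(B,\gamma)\in\N_\al\times L_\al$ is {\it stable} if $\gamma$
annihilates no nonzero subrepresentation of $B$. Let $\N_\al^\la$ be the set
of stable points. For $\La\in\Inv\N_\al$, put
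$\La^\la=(\La\times L_\al)\cap\N_\al^\la$.

Let $\cB^\la$ be the set of $\La\in\cB$ such that
\begin{equation}\label{E:Bla}
\begin{cases}
\soc_i(\La)\le\la_i&\text{for all real }i,\\
\soc_i(\La)=0&\text{for all imaginary $i$ with }\la_i=0.
\end{cases}
\end{equation}

\begin{lem}\label{L:framed}
The set $\La^\la$ is nonempty if and only if $\La\in\cB^\la$. The map
$\La\mapsto\La^\la$ is a bijection from $\cB^\la$ to
$\coprod_\al\Inv\N_\al^\la$.
\end{lem}

\begin{proof}
By (N1), every nonzero subrepresentation contains a nonzero one concentrated
at a single vertex. So stability means that, for each $i$, the space
$\Ker p\cap\Ker\gamma_i$ contains no nonzero loop-stable subspace. This is an
open condition. Given $B$ and a real index $i$, a suitable $\gamma_i$ exists
if and only if $\soc_i(B)\le\la_i$. For an imaginary index with $\la_i=0$,
the condition is $\soc_i(B)=0$. For an imaginary index with $\la_i>0$, a
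suitable $\gamma_i$ always exists, since an operator with distinct
eigenvalues has a cyclic covector. This proves the first assertion. The second
follows from Lemma~\ref{L:product}, applied in turn to each summand of
$L_\al$.
\end{proof}

\begin{thm}\label{thm:hw}
For any Borcherds-Cartan matrix $A$ and any modulated quiver of type $A$, the
map $\La^\la\mapsto\La\ot t_\la\ot c$ is a bijection
\[
\coprod_{\al\in Q_+}\Inv\N_\al^\la\overset{\sim}{\longrightarrow}B(\la).
\]
Under this bijection, the Kashiwara operators become
$\La^\la\mapsto(\te_i\La)^\la$ and $\La^\la\mapsto(\tf_i\La)^\la$, where the
empty set and $0^\la$ are read as $0$. In finite degree,
$\Inv\N_\al^\la=\Irr\N_\al^\la$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:embedding}, $\tf_i$ preserves $\soc_j$ for $j\ne i$. It
raises $\soc_i$ by one if it acts on the second factor of
$\Psi_i(\La)=\Xi\ot b_i(-m)$, and preserves $\soc_i$ otherwise. In particular
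$\cB^\la\cup\{0\}$ is stable under all $\te_i$. We claim that for
$\La\in\cB^\la$,
\begin{equation}\label{E:leave}
\tf_i\La\in\cB^\la\iff\vp_i(\La)+\la_i>0 .
\end{equation}

Suppose that $i$ is real. Then $\vp_i(\La)=\max(\vp_i(\Xi)-2m,-m)$. So
$\vp_i(\La)+m\ge0$, with equality exactly when $\tf_i$ raises $\soc_i$. We
also have $\la_i-m\ge0$. The element $\tf_i\La$ violates \eqref{E:Bla} exactly
when both numbers vanish, and their sum is $\vp_i(\La)+\la_i$.

Suppose that $i$ is imaginary, so that $\vp_i(\La)\ge0$. If $\la_i>0$, both
sides of \eqref{E:leave} hold. If $\la_i=0$, then
$\Psi_i(\La)=\La\ot b_i(0)$, and $\tf_i$ preserves $\soc_i$ exactly when
$\vp_i(\La)>0$. This proves \eqref{E:leave}.

Identify $\cB$ with $B(\infty)$ by Theorem~\ref{thm:main}. By \eqref{E:hw},
\eqref{E:leave} and the stability under $\te_i$, no arrow joins
$\cB^\la\ot t_\la\ot c$ to its complement, and the arrows inside it are
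precisely the arrows of $\cB$ between elements of $\cB^\la$. Every element of
$\cB^\la$ is joined to $\one$ by such arrows. Hence
$\cB^\la\ot t_\la\ot c=B(\la)$, and Lemma~\ref{L:framed} gives the first two
assertions. The last follows from Corollary~\ref{C:cover}(b), since
$\N^\la_\al$ is open in $\N_\al\times L_\al$.
\end{proof}

\end{document}
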